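# Infinite Dimensional Multifractal Analysis of Log-Concave Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the multifractal formalism, at the scale of order, for every symmetric log-concave measure on every separable Banach space. The spectrum is computed both from the metric entropy of the sublevel sets of the Cramér transform and as a Legendre-type transform of a partition function. We determine exactly which functions occur as spectra, and we show that symmetry cannot be dropped. The main tool is an estimate for small balls with arbitrary centers, which rests on the solution of the slicing problem.

## 1. Introduction

Classical multifractal analysis sorts points according to the mass of the small balls around them. For well-structured measures, such as Gibbs measures, it expresses the size of each class as the Legendre transform of a partition function.

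Fan and Helfter [FH] took this subject to infinite dimension, using the scales of [He]. They computed the spectrum of the Wiener measure on a class of Hölder paths. They then asked which spectra other processes can have, what role the covariance and the norm play, and what should replace the Legendre transform [FH, §5].

We answer these questions, at the scale of order, for symmetric log-concave measures. This class contains the centered Gaussian measures, the Laplace and Besov priors of statistics, and the uniform measures on Hilbert cubes. It is stable under continuous linear maps, conditioning on symmetric closed convex sets, and even convex potentials. No independence or self-similarity is assumed.

The main results are Theorems A–C, and Theorem D is their probabilistic input. Section 2 collects known tools. Section 3 proves Theorem D, and Section 4 proves Theorems A–C. Section 5 contains a counterexample and some questions.

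### 1.1 Orders

Let $\mathbb X$ be a separable real Banach space. Balls $B(x,\varepsilon)$ are closed. The *lower and upper exponents* of a function $g\ge0$ are the lower and upper limits of
$$\frac{\log(1+g(\varepsilon))}{\log(1/\varepsilon)}\qquad(\varepsilon\to0).$$
The *local orders* $\underline{\rm ord}\,\mu(x)$ and $\overline{\rm ord}\,\mu(x)$ of a Borel probability measure $\mu$ are the exponents of $-\log\mu(B(x,\varepsilon))$. The *Hausdorff and packing orders* ${\rm ord}_HA$ and ${\rm ord}_PA$ of a set are the critical values of $\alpha$ for the Hausdorff and packing measures with gauge $\exp(-r^{-\alpha})$. We study the sets
$$E_\le(\xi)=\{x:\overline{\rm ord}\,\mu(x)\le\xi\},\qquad E(\xi_1,\xi_2)=\{x:\underline{\rm ord}\,\mu(x)=\xi_1,\ \overline{\rm ord}\,\mu(x)=\xi_2\}.$$

Let $\underline\gamma\le\overline\gamma$ be the exponents of
$$\varphi(\varepsilon)=-\log\sup_x\mu(B(x,\varepsilon)).$$
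The set $E_\le(\xi)$ is empty for $\xi<\overline\gamma$. So nothing is lost by assuming that $\mu$ has *finite order*, meaning $\overline\gamma<\infty$.

### 1.2 The multifractal formalism

The measure $\mu$ is *log-concave* if each of its finite-dimensional continuous linear images has a log-concave density on some affine subspace. Its Cramér transform is
$$\Lambda^*(x)=\sup_{\theta\in\mathbb X^*}\Big(\theta(x)-\log\int e^{\theta}d\mu\Big).$$
Let $N(A,\varepsilon)$ be the least number of balls of radius $\varepsilon$ that cover $A$, and put
$$S_t=\{\Lambda^*\le t\},\qquad H(t,\varepsilon)=\log N(S_t,\varepsilon).$$
For $\xi>0$, let $\underline F(\xi)$ and $\overline F(\xi)$ be the exponents of $H(\varepsilon^{-\xi},\varepsilon)$.

We define the *partition function* by
$$Z(q,\varepsilon)=\sup\sum_i\mu(B(x_i,\varepsilon))^q,$$
where the supremum runs over finite families of centers at mutual distances $>3\varepsilon$. The parameter $q$ has to depend on the radius. For $s>0$, let $\tau(s)$ be the upper exponent of $\log^+Z(\varepsilon^s,\varepsilon)$.

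**Theorem A (Multifractal formalism).** *Let $\mu$ be a symmetric log-concave measure of finite order, and let $\xi>0$. If $\xi\ge\overline\gamma$, then*
$${\rm ord}_HE_\le(\xi)=\underline F(\xi),\qquad {\rm ord}_PE_\le(\xi)=\overline F(\xi).$$
*If $\xi>\overline\gamma$, then moreover*
$${\rm ord}_PE_\le(\xi)=\inf_{s>0}\max\{\xi-s,\ \tau(s)\}.\tag{1.1}$$

Formula (1.1) is the analogue of the Legendre transform sought in [FH, §5.6]. In the usual expression $qt+\log Z(q,\varepsilon)$, take $t=\varepsilon^{-\xi}$ and $q=\varepsilon^s$. The upper exponent of the sum is then the larger of the two upper exponents. As in finite dimension, the inequality $\le$ in (1.1) holds for every measure.

Call $\mu$ *regular* if $\underline\gamma=\overline\gamma=:\gamma\in(0,\infty)$ and $\underline F=\overline F=:F$ on $[\gamma,\infty)$. Call $\xi\ge\gamma$ *admissible* if $F(\xi')<F(\xi)$ for all $\xi'\in[\gamma,\xi)$.

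**Theorem B (Level sets).** *Let $\mu$ be symmetric, log-concave and regular. If $\xi_1\le\xi_2$ are admissible, then*
$${\rm ord}_HE(\xi_1,\xi_2)=F(\xi_1),\qquad{\rm ord}_PE(\xi_1,\xi_2)=F(\xi_2).$$
*The three spectra of [FH], namely ${\rm ord}_H\{\underline{\rm ord}\,\mu=\xi\}$, ${\rm ord}_P\{\overline{\rm ord}\,\mu=\xi\}$ and ${\rm ord}_HE(\xi,\xi)$, all equal $F(\xi)$ at every admissible $\xi$.*

### 1.3 Possible spectra

**Theorem C (Classification).** *Let $0<\gamma<\infty$. A function $F$ on $[\gamma,\infty)$ is the spectrum $\xi\mapsto{\rm ord}_PE_\le(\xi)$ of a symmetric log-concave measure with $\overline\gamma=\gamma$ if and only if*
$$F(\gamma)=\gamma,\qquad F\text{ is nondecreasing},\qquad \frac{F(\xi)}{1+\xi}\text{ is nonincreasing}.\tag{1.2}$$
*Every such function is realized by a regular product measure on $c_0$.*

Thus all spectra lie between $\gamma$ and $\gamma(1+\xi)/(1+\gamma)$, and they need be neither concave nor convex. The affine spectrum found in [FH] reflects the homogeneity of the Gaussian Cramér transform (Example 4.6). Since $c_0$ embeds isometrically in $C[0,1]$, every function satisfying (1.2) is the spectrum of a continuous process.

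### 1.4 Local orders of log-concave measures

Put $I(x,\varepsilon)=\inf_{B(x,\varepsilon)}\Lambda^*$. Symmetry is not needed in the next statement.

**Theorem D (Local orders).** *Let $\mu$ be a centered log-concave measure of finite order.*

1. *At every $x\in\mathbb X$, the local orders of $\mu$ are the exponents of $\varphi(\varepsilon)+I(x,\varepsilon)$.*
2. *At $\mu$-almost every point they equal $\underline\gamma$ and $\overline\gamma$.*
3. *Some Gaussian measure on $\mathbb X$ has the same covariance as $\mu$. All centered log-concave measures on $\mathbb X$ with this covariance have the same $\underline\gamma$ and $\overline\gamma$.*

So the covariance determines the typical order, while the rest of the spectrum depends on the tails of linear functionals.

For Gaussian measures, (1) follows from the inequality of Kuelbs, Li and Linde [KLL] and its form in [VZ], and (2) is close to results of Dereich and Lifshits [DL]. The links between Gaussian small balls, entropy and finite rank approximation are due to Kuelbs and Li [KL] and to Li and Linde [LL]. Shifted balls for $p$-exponential product measures are treated in [ADH].

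These works use an explicit formula for the translates of the measure. A general log-concave measure may be singular to all its nontrivial translates, so we condition on half-spaces instead. The resulting Proposition 3.5 is a relative, with logarithmic losses, of the dual Sudakov minoration proposed in [La] and [MMP]. See [BMM] for recent work on the primal form.

## 2. Preliminaries

### 2.1 Hausdorff and packing orders

We use the following facts from [He, Theorems A and B].

**(O1)** Both orders are monotone and countably stable, and ${\rm ord}_H\le{\rm ord}_P$. Moreover ${\rm ord}_HA$ and ${\rm ord}_PA$ are at most the lower and upper exponents of $\log N(A,\varepsilon)$, respectively.

**(O2)** Let $\nu$ be a Borel probability measure and $A$ a Borel set with $\nu(A)>0$. If $\underline{\rm ord}\,\nu\ge\alpha$ holds $\nu$-a.e., then ${\rm ord}_HA\ge\alpha$. If $\overline{\rm ord}\,\nu\ge\alpha$ holds $\nu$-a.e., then ${\rm ord}_PA\ge\alpha$.

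The level sets and sublevel sets of local orders are Borel [FH, §3.2].

### 2.2 Log-concave measures

The constants $C,c$ are universal until the end of §3.1. The first two facts below are due to Borell [Bo]. The upper bound in the third is the slicing theorem of Klartag and Lehec [KLe], and the lower bound is classical.

**(L1)** Log-concavity is preserved by continuous linear maps and by conditioning on closed convex sets. The function $x\mapsto\mu(B(x,r))$ is log-concave.

**(L2)** A continuous seminorm $p$ is integrable, and $\mu(p>Cu\int p\,d\mu)\le e^{-u}$ for $u\ge1$. This has three consequences:

- $\|p\|_{L^2(\mu)}\le C\int p\,d\mu$.
- If $\nu\le e^t\mu$ is a probability measure and $t\ge1$, then $\int p\,d\nu\le Ct\int p\,d\mu$.
- If $Y_1,\dots,Y_k$ are centered log-concave variables with variances at most $r^2$, then $\mathbb P(\max|Y_i|>Cr(u+\log k))\le e^{-u}$ for $u\ge1$.

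**(L3)** There is a universal $C_0\ge1$ such that every log-concave probability density $f$ on $\mathbb R^m$, with covariance $\Sigma$, satisfies
$$C_0^{-m}\le\|f\|_\infty\sqrt{\det\Sigma}\le C_0^m.$$

The next lemma is known; compare [LW] and [BC].

**Lemma 2.1.** *Let $\mu$ be centered and log-concave.*

1. *Every closed convex set $A$ with $\mu(A)\ge e^{-t}$ meets $S_t$.*
2. *If $y\in S_t$ and $\theta\in\mathbb X^*$, then $\mu\{\theta\ge\theta(y)\}\ge e^{-2t}/4$.*

*Proof.* (1) The barycenter $b$ of $\mu(\cdot|A)$ lies in $A$. By Jensen's inequality, $\log\int e^\theta d\mu\ge\theta(b)-t$ for all $\theta$.

(2) Let $Y$ have law $\theta_*\mu$, and put $v=\theta(y)$. Then
$$\mathbb Ee^{\lambda(Y-v)}\ge e^{-t}\qquad(\lambda\in\mathbb R).\tag{2.1}$$
If $Y=0$ a.s., this forces $v=0$ and we are done. Otherwise $Y$ has a density, and $g(u)=-\log\mathbb P(Y\ge u)$ is convex and nondecreasing. Letting $\lambda\to\infty$ in (2.1) shows that $g(v)<\infty$.

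We may assume $g(v)>0$. Then $g$ has a subgradient $\lambda>0$ at $v$. It follows that $\lambda(Y-v)+g(v)$ is stochastically dominated by a standard exponential variable. Hence $\mathbb Ee^{\lambda(Y-v)/2}\le2e^{-g(v)/2}$, and (2.1) gives the claim. ∎

Write $L_n=\log(n+2)$.

**Lemma 2.2.** *Let $Y$ be a centered log-concave vector in $\mathbb R^n$, and let $G$ be a centered Gaussian vector with the same covariance. For every seminorm $p$,*
$$\mathbb Ep(Y)\le CL_n\,\mathbb Ep(G),\qquad \mathbb Ep(G)\le CL_n^2\,\mathbb Ep(Y).$$

*Proof.* We may assume that $Y$ is isotropic and, by approximation, that $p$ is a norm.

Eldan and Lehec [EL, Theorem 1] prove $\mathbb Ep(Y)\le C\sqrt{L_n}\,\kappa_n\mathbb Ep(G)$. Here $\kappa_n$ is the supremum of $\|M\|_{HS}$, where $M=\mathbb E[\langle Y,v\rangle\,Y\otimes Y]$, over unit vectors $v$ and isotropic log-concave $Y$. Klartag [Kl] bounds the Poincaré constant of such $Y$ by $CL_n$. Thus
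$$\|M\|_{HS}^2=\mathbb E[\langle Y,v\rangle\langle MY,Y\rangle]\le({\rm Var}\langle MY,Y\rangle)^{1/2}\le C\sqrt{L_n}\|M\|_{HS},$$
and the first inequality follows.

For the second, let $p^*$ be the dual norm and $A=\mathbb E[\nabla p(G)\,G^{\sf T}]$. Then ${\rm tr}A=\mathbb Ep(G)$. The map $x\mapsto Ax$ is the projection of $\nabla p$ onto the first Gaussian chaos, and $p^*(\nabla p)\le1$. Pisier's theorem [Pi, Theorem 2.5] bounds the norm of this projection, on $L^2$ with values in an $n$-dimensional normed space, by $CL_n$. Hence $\mathbb Ep^*(AG)\le CL_n$. By Cauchy–Schwarz, (L2) and the first inequality,
$${\rm tr}A=\mathbb E\langle AY,Y\rangle\le C\,\mathbb Ep^*(AY)\,\mathbb Ep(Y)\le CL_n^2\,\mathbb Ep(Y).\qquad∎$$

This use of Pisier's theorem follows Bourgain; see [EL, §4]. Better powers of $L_n$ are available from [BK] and [BKL], but we do not need them.

## 3. Small balls of log-concave measures

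We show that an event of probability $e^{-t}$ changes the covariance substantially in at most $2t$ directions. Outside these directions, Lemma 2.2 compares the conditioned measure with the original one. The assumption of finite order then turns logarithms of the dimension into logarithms of the radius.

### 3.1 Conditioning in finite dimension

**Lemma 3.1.** *There is a universal $C_1$ with the following property. Let $\lambda$ and $\nu$ be log-concave probability measures on $\mathbb R^n$, with $\lambda$ isotropic and $\nu\le e^t\lambda$. Then at most $t$ eigenvalues of ${\rm Cov}\,\nu$ exceed $C_1$, and at most $t$ are smaller than $1/C_1$.*

*Proof.* Take $m$ orthonormal eigenvectors, with eigenvalues $a_1,\dots,a_m$. Let $f$ and $g$ be the densities of the projections of $\lambda$ and $\nu$ on their span. Since $g\le e^tf$ a.e., we have $\|g\|_\infty\le e^t\|f\|_\infty$.

Integrating $\sqrt{f(x)f(x_0)}\le f(\frac{x+x_0}2)$ in $x$ gives $\int\sqrt f\le2^m\|f\|_\infty^{-1/2}$. Hence
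$$1=\int g\le\|g\|_\infty^{1/2}e^{t/2}\int\sqrt f\le2^me^{t/2}\big(\|g\|_\infty/\|f\|_\infty\big)^{1/2}.$$
Applying (L3) to $f$ and $g$, we obtain
$$\Big|\tfrac12\sum_i\log a_i\Big|\le t+m\log(4C_0^2).$$
It suffices to take $C_1=(4eC_0^2)^2$. ∎

**Proposition 3.2.** *Let $\lambda,\lambda'$ be isotropic log-concave measures on $\mathbb R^n$, and let $p$ be a seminorm. Suppose that some closed $p$-ball of radius $\delta$ has $\lambda$-measure at least $e^{-t}$. Let $Y$ be a log-concave vector whose law is at most $e^t\lambda'$. Then there is an orthogonal projection $Q$ of rank at most $2t$ such that*
$$\mathbb Ep\big(({\rm Id}-Q)(Y-\mathbb EY)\big)\le CL_n^3\delta.$$

*Proof.* Let $Y_0$ have the law $\lambda$ conditioned on the ball, so that $p(Y_0-\mathbb EY_0)\le2\delta$. Let $\Sigma_0$ and $\Sigma$ be the covariances of $Y_0$ and $Y$.

Intersect the spectral subspace of $\Sigma_0$ for $[1/C_1,\infty)$ with that of $\Sigma$ for $[0,C_1]$. Let $P={\rm Id}-Q$ be the orthogonal projection on the intersection. By Lemma 3.1, $Q$ has rank at most $2t$. Moreover
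$$P\Sigma P\le C_1P\le C_1^2\Sigma_0.$$
Write $G_\Gamma$ for a centered Gaussian vector with covariance $\Gamma$. By Jensen's inequality, $\mathbb Ep(G_\Gamma)$ increases with $\Gamma$. Lemma 2.2 therefore gives
$$\mathbb Ep(P(Y-\mathbb EY))\le CL_n\mathbb Ep(G_{P\Sigma P})\le CL_n\mathbb Ep(G_{\Sigma_0})\le CL_n^3\,\mathbb Ep(Y_0-\mathbb EY_0).\qquad∎$$

### 3.2 Reduction to polynomial dimension

For the rest of Section 3, $\mu$ is centered, log-concave and of finite order. From now on, constants may depend on $\mu$ and on fixed exponents. Choose $a\ge2$ such that
$$1+\varphi(\varepsilon)\le\varepsilon^{-a}\qquad(0<\varepsilon\le1/2).$$

Equip $\mathbb X^*$ with the semi-inner product of $L^2(\mu)$, whose seminorm we denote by $\|\cdot\|_2$. Let $T$ be the unit ball of $\mathbb X^*$ for the dual norm, and put $\sigma=\sup_T\|\theta\|_2<\infty$. Fix a countable set $D\subset T$ with $\|x\|=\sup_{\theta\in D}|\theta(x)|$ for all $x$.

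A *model* is a linear family of random variables $(Y_\theta)_{\theta\in\mathbb X^*}$ with centered log-concave finite-dimensional laws and $\mathbb EY_\theta^2=\|\theta\|_2^2$. Every centered log-concave measure with the covariance of $\mu$ gives a model. So does the isonormal Gaussian process.

**Lemma 3.3.** *Let $0<\eta\le1/2$. There are a subspace $\mathcal V\subset\mathbb X^*$ of dimension at most $\eta^{-C}$, on which $\|\cdot\|_2$ is a norm, and a map $\rho:D\to\mathcal V$ with finite range, such that $\|\rho\theta\|_2\le\sigma$ and, for every model,*
$$\mathbb E\sup_{\theta\in D}|Y_{\theta-\rho\theta}|\le\eta.$$

*Proof.* **Step 1: Approximation in $L^2$.** Let $0<r\le1/2$. Suppose that each of $\theta_1,\dots,\theta_m\in T$ is at $\|\cdot\|_2$-distance more than $r$ from the span of its predecessors. Their Gram determinant is then at least $r^{2m}$. By (L3), their joint density is at most $(C_0/r)^m$.

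The map $(\theta_1,\dots,\theta_m)$ sends a ball of radius $\varepsilon$ into a cube of side $2\varepsilon$. So $e^{-\varphi(\varepsilon)}\le(2C_0\varepsilon/r)^m$, and the choice $\varepsilon=r/(2eC_0)$ gives $m\le r^{-C}$.

A maximal such family spans a space $\mathcal V_r$ of dimension at most $r^{-C}$. The orthogonal projection $P_r$ on it satisfies
$$\|\theta-P_r\theta\|_2\le r\|\theta\|\qquad(\theta\in\mathbb X^*).$$
The volume bound for nets in $\mathcal V_r$, with $r=2^{-j-2}$, now gives sets $T_j\subset T$ and maps $\pi_j:T\to T_j$ with
$$\log|T_j|\le2^{Cj},\qquad\|\theta-\pi_j\theta\|_2\le2^{-j}.$$

**Step 2: One link of the chain.** Let $j\ge a$ and $\Delta_j=\{\pi_{j+1}\theta-\pi_j\theta:\theta\in T\}$. Its elements satisfy $\|\theta\|\le2$ and $\|\theta\|_2\le2^{1-j}$. We claim that every model satisfies
$$\mathbb E\max_{\theta\in\Delta_j}|Y_\theta|\le Cj^32^{-j/a}.\tag{3.1}$$

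Put $\delta=2^{-j/a}$ and $t=2^j\ge1+\varphi(\delta)$. Take $r=2^{-Mj}$ with $M$ a large constant. By (L2), in every model the variable $\max_{\Delta_j}|Y_{\theta-P_r\theta}|$ has mean at most $\delta$, and exceeds $\delta$ with probability at most $e^{-t}$.

Let $f_1,\dots,f_n$ be an orthonormal basis of $\mathcal V_r$, so that $L_n\le Cj$. Define
$$\Pi x=(f_i(x))_{i\le n},\qquad p(u)=\max_{\theta\in\Delta_j}\Big|\sum_i\langle\theta,f_i\rangle u_i\Big|.$$
Then $p(\Pi x)=\max_{\Delta_j}|(P_r\theta)(x)|$, and $p(u)\le2^{1-j}|u|$.

Some ball of radius $\delta$ in $\mathbb X$ has $\mu$-measure at least $2e^{-t}$. Remove from it the points where $\max_{\Delta_j}|(\theta-P_r\theta)(x)|>\delta$. The remainder has measure at least $e^{-t}$, and $\Pi$ maps it into a $p$-ball of radius $6\delta$.

Apply Proposition 3.2 with $\lambda=\Pi_*\mu$, $Y=(Y_{f_i})_{i\le n}$, and $\lambda'$ the law of $Y$. Since $\mathbb E|QY|\le\sqrt{2t}$ and $a\ge2$, we get
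$$\mathbb Ep(Y)\le Cj^3\delta+2^{1-j}\sqrt{2t}\le Cj^3\delta.$$
Adding the error term, whose mean is at most $\delta$, proves (3.1).

**Step 3: Chaining.** For each $\theta\in D$, $Y_{\pi_j\theta}\to Y_\theta$ in $L^2$. Summing (3.1), we obtain
$$\mathbb E\sup_{\theta\in D}|Y_{\theta-\pi_j\theta}|\le Cj^32^{-j/a}.$$
Choose $j\le C\log(1/\eta)$ so that this is at most $\eta/2$. Then choose $r=\eta^{M'}$, with $M'$ a large constant, so that $\mathbb E\max_{T_j}|Y_{\theta-P_r\theta}|\le\eta/2$ by (L2). Take $\mathcal V=\mathcal V_r$ and $\rho=P_r\pi_j$. ∎

### 3.3 From coverings to balls

In the next two propositions, $\mu'$ is any centered log-concave measure on $\mathbb X$ with the same covariance as $\mu$, and
$$0<\varepsilon\le1/2,\qquad t\ge1+\varphi(\varepsilon),\qquad\ell=\log(2t/\varepsilon).$$
Here $\varphi$ is the small ball function of $\mu$.

**Proposition 3.4.** *Let $\nu\le e^t\mu'$ be a log-concave probability measure, and let $u\ge1$. Then at most $e^{C\ell t}$ balls of radius $Cu\ell^3\varepsilon$ cover a set of $\nu$-measure at least $1-3/u$.*

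*Proof.* Apply Lemma 3.3 with $\eta=c\varepsilon/t$. An orthonormal basis of $\mathcal V$ defines $\Pi:\mathbb X\to\mathbb R^n$ as above, with $L_n\le C\ell$. Define seminorms $p$ on $\mathbb R^n$ and $p'$ on $\mathbb X$ by
$$p(\Pi x)=\sup_{\theta\in D}|(\rho\theta)(x)|,\qquad p'(x)=\sup_{\theta\in D}|(\theta-\rho\theta)(x)|.$$
Then $p\le\sigma|\cdot|$, the seminorm $p'$ is continuous, and
$$\big|\,\|x\|-p(\Pi x)\big|\le p'(x).$$

If $c$ is small, (L2) gives $\mu(p'>\varepsilon)\le e^{-t}$ and $\int p'\,d\nu\le\varepsilon$. As in Step 2, some $p$-ball of radius $4\varepsilon$ has $\Pi_*\mu$-measure at least $e^{-t}$.

Put $b=\int\Pi\,d\nu$. Proposition 3.2 provides a projection $Q$ of rank at most $2t$ with
$$\int p\big(({\rm Id}-Q)(\Pi x-b)\big)\,d\nu\le C\ell^3\varepsilon.$$
By (L2) we also have $\int|Q\Pi x|\,d\nu\le R:=Ct^{3/2}$. By Markov's inequality, outside a set of $\nu$-measure $3/u$,
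$$p'(x)\le u\varepsilon,\qquad p\big(({\rm Id}-Q)(\Pi x-b)\big)\le Cu\ell^3\varepsilon,\qquad|Q\Pi x|\le uR.\tag{3.2}$$

Cover the Euclidean ball of radius $uR$ in the range of $Q$ by $(1+2R/\varepsilon)^{2t}\le e^{C\ell t}$ balls of radius $u\varepsilon$. Suppose that $x,x'$ satisfy (3.2) and that $Q\Pi x$ and $Q\Pi x'$ lie in the same ball. Then
$$\|x-x'\|\le2u\varepsilon+2Cu\ell^3\varepsilon+2\sigma u\varepsilon,$$
which proves the proposition. ∎

**Proposition 3.5.** *If the Cramér transform of $\mu'$ is at most $t$ at the point $y$, then*
$$\mu'(B(y,C\ell^3\varepsilon))\ge e^{-C\ell t}.$$

*Proof.* Let $\|\theta\|=1$. By Lemma 2.1, the half-space $A_\theta=\{\theta\ge\theta(y)\}$ has $\mu'$-measure at least $e^{-4t}$. Apply Proposition 3.4 to $\mu'(\cdot|A_\theta)$, with $4t$ in place of $t$ and $u=6$. One of the balls $B(z,r)$ that it provides satisfies
$$\mu'(B(z,r)\cap A_\theta)\ge m,\qquad\text{where } r=C\ell^3\varepsilon,\quad m=e^{-C\ell t}.$$
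The numbers $r$ and $m$ do not depend on $\theta$, and $\theta(z)\ge\theta(y)-r$.

The set $K=\{z:\mu'(B(z,r))\ge m\}$ is convex by (L1). We have shown that $\sup_K\theta\ge\theta(y)-r$ for every $\theta$ of norm one. By the Hahn–Banach theorem, ${\rm dist}(y,K)\le r$. Hence $\mu'(B(y,3r))\ge m$. ∎

### 3.4 Proof of Theorem D

(1) Put $\psi(\varepsilon)=\varphi(\varepsilon)+I(x,\varepsilon)$. By Lemma 2.1(1), $-\log\mu(B(x,\varepsilon))\ge\psi(\varepsilon)/2$.

Conversely, suppose that $1+\psi(\varepsilon)<\varepsilon^{-\xi}$. Then $B(x,\varepsilon)$ meets $S_t$ for $t=\varepsilon^{-\xi}$, and Proposition 3.5 gives
$$-\log\mu\big(B(x,C\varepsilon\log^3(1/\varepsilon))\big)\le C\varepsilon^{-\xi}\log(1/\varepsilon).$$
If the supposition holds along a sequence $\varepsilon\to0$, it follows that $\underline{\rm ord}\,\mu(x)\le\xi$. If it holds for all small $\varepsilon$, it follows that $\overline{\rm ord}\,\mu(x)\le\xi$.

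(2) Apply Proposition 3.4 with $\nu=\mu'=\mu$, $\varepsilon=2^{-j}$, $t=1+\varphi(2^{-j})$ and $u=j^2$. We obtain $N\le e^{Cjt}$ balls of radius $Cj^52^{-j}$. Discard those of measure less than $1/(Nj^2)$. The others cover a set of measure at least $1-4/j^2$.

By the Borel–Cantelli lemma, for almost every $x$ and all large $j$,
$$-\log\mu(B(x,Cj^52^{-j}))\le Cj\,(1+\varphi(2^{-j})).$$
So the local orders are almost everywhere at most $\underline\gamma$ and $\overline\gamma$. The reverse inequalities hold at every point.

(3) Let $(f_i)\subset\mathbb X^*$ be an orthonormal sequence whose span is dense for $\|\cdot\|_2$. Put $h_i=\int f_i(x)\,x\,d\mu\in\mathbb X$, so that $\theta(h_i)=\langle\theta,f_i\rangle$. With independent standard Gaussian variables $g_i$, the family $Y_\theta=\sum_ig_i\langle\theta,f_i\rangle$ is a model.

The value of $\theta$ at $\sum_{m<i\le m'}g_ih_i$ is the conditional expectation of $Y_\theta$ given $(g_i)_{m<i\le m'}$. Lemma 3.3 and Jensen's inequality therefore give
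$$\mathbb E\Big\|\sum_{m<i\le m'}g_ih_i\Big\|\le\eta+\sum_{\theta\in\rho(D)}\Big(\sum_{i>m}\langle\theta,f_i\rangle^2\Big)^{1/2}.$$
The last term tends to $0$ as $m\to\infty$, and $\eta$ is arbitrary. Thus $\sum g_ih_i$ converges in $L^1$ to a Gaussian vector in $\mathbb X$ with the required covariance.

Finally, let $\mu'$ be centered and log-concave with this covariance. Its Cramér transform vanishes at $0$. Proposition 3.5 with $y=0$ gives
$$\varphi_{\mu'}\big(C\varepsilon\log^3(1/\varepsilon)\big)\le C\log(1/\varepsilon)\,(1+\varphi_\mu(\varepsilon)).$$
The two exponents of $\mu'$ are therefore at most those of $\mu$. In particular $\mu'$ has finite order, so we may exchange the roles of $\mu$ and $\mu'$. ∎

## 4. Multifractal analysis of log-concave measures

In §§4.1–4.2, $\mu$ is centered, log-concave and of finite order. Symmetry enters only in §4.3. A set is called *$r$-separated* if its mutual distances exceed $r$.

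### 4.1 The entropy function

The function $\Lambda^*$ is convex and vanishes at $0$. Hence $S_{\lambda t}\subset\lambda S_t$ for $\lambda\ge1$, and
$$H(\lambda t,\lambda\varepsilon)\le H(t,\varepsilon)\qquad(\lambda\ge1).\tag{4.1}$$
By (L2), $\log\int e^\theta d\mu\le1$ when $\|\theta\|\le c$. It follows that $S_t\subset B(0,Ct)$ for $t\ge1$.

**Lemma 4.1.** *Let $F$ be either $\underline F$ or $\overline F$.*

1. *We have $F(\xi)\le\max\{\xi,\overline\gamma\}$.*
2. *$F$ is nondecreasing and $F(\xi)/(1+\xi)$ is nonincreasing. In particular $F$ is continuous.*
3. *If $t(\varepsilon)=\varepsilon^{-\xi+o(1)}$ and $r(\varepsilon)=\varepsilon^{1+o(1)}$, then $H(t(\varepsilon),r(\varepsilon))$ has exponents $\underline F(\xi)$ and $\overline F(\xi)$.*

*Proof.* (1) Let $\xi'>\max\{\xi,\overline\gamma\}$ and $t=\varepsilon^{-\xi'}$. By Proposition 3.5, every ball of radius $r=C\varepsilon\log^3(1/\varepsilon)$ centered in $S_t$ has measure at least $e^{-C\ell t}$. Counting disjoint balls gives $H(t,2r)\le C\ell t$. Since $(2r)^{-\xi}\le t$ for small $\varepsilon$, we get $\overline F(\xi)\le\xi'$.

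(2) Monotonicity of $F$ is clear. For $\xi<\xi'$, define $\varepsilon'$ by $(\varepsilon')^{1+\xi'}=\varepsilon^{1+\xi}$. Then (4.1), with $\lambda=\varepsilon'/\varepsilon$, gives $H((\varepsilon')^{-\xi'},\varepsilon')\le H(\varepsilon^{-\xi},\varepsilon)$. Taking exponents yields $F(\xi')\le F(\xi)(1+\xi')/(1+\xi)$.

(3) Fix a small $\eta>0$. For small $\varepsilon$,
$$H(\varepsilon^{-\xi+\eta},\varepsilon^{1-\eta})\le H(t(\varepsilon),r(\varepsilon))\le H(\varepsilon^{-\xi-\eta},\varepsilon^{1+\eta}).$$
The outer terms have exponents $(1\mp\eta)F\big(\frac{\xi\mp\eta}{1\mp\eta}\big)$. Let $\eta\to0$ and use continuity. ∎

### 4.2 Upper bounds

**Lemma 4.2.** *For every $\xi>0$,*
$${\rm ord}_HE_\le(\xi)\le\underline F(\xi),\qquad{\rm ord}_PE_\le(\xi)\le\overline F(\xi),\qquad{\rm ord}_H\{\underline{\rm ord}\,\mu\le\xi\}\le\overline F(\xi).$$

*Proof.* Fix $\xi'>\xi$. The set $E_\le(\xi)$ is contained in the union of the sets
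$$A_m=\{x:\mu(B(x,\varepsilon))\ge\exp(-\varepsilon^{-\xi'})\ \text{ for all }\varepsilon\le1/m\}.\tag{4.2}$$
By Lemma 2.1(1), $\log N(A_m,2\varepsilon)\le H(\varepsilon^{-\xi'},\varepsilon)$ for $\varepsilon\le1/m$. The first two bounds follow from (O1), on letting $\xi'\downarrow\xi$.

If $\underline{\rm ord}\,\mu(x)\le\xi$, then for infinitely many $j$ the point $x$ is within $2^{-j}$ of $S_{t_j}$, where $t_j=2^{(j+1)\xi'}$. This neighborhood of $S_{t_j}$ is covered by $\exp H(t_j,2^{-j})$ sets of diameter at most $2^{2-j}$. For $\alpha>\overline F(\xi')$,
$$\sum_j\exp\big(H(t_j,2^{-j})-2^{(j-2)\alpha}\big)<\infty.$$
The tails of this series show that the Hausdorff measure with gauge $\exp(-r^{-\alpha})$ vanishes on $\{\underline{\rm ord}\,\mu\le\xi\}$. This gives the third bound. ∎

### 4.3 Measures on the level sets

Now assume that $\mu$ is symmetric, so that the convex sets $S_t$ are symmetric. We first move their entropy close to the origin. This passage from global to local entropy is familiar in statistics; compare [YB]. Measures with prescribed decay on small balls are also constructed in [MRV].

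**Lemma 4.3.** *For $t\ge1$ and $\varepsilon\le1/2$, there is a nonempty finite $\varepsilon$-separated set $U\subset S_t\cap B(0,2\varepsilon)$ with*
$$\log|U|\ge \frac{H(t,2\varepsilon)}{C\log(t/\varepsilon)}.$$

*Proof.* Write $S=S_t$. It is totally bounded by Lemma 4.1(1). Let $m(r)$ be the largest size of an $r$-separated subset of $S\cap B(0,2r)$. Since $S$ is convex and contains $0$, rescaling shows that $m$ is nonincreasing.

Let $z\in S$, and let $A\subset S\cap B(z,4r)$ be $2r$-separated. By symmetry and convexity, $(A-z)/2$ is an $r$-separated subset of $S\cap B(0,2r)$. Hence $S\cap B(z,4r)$ is covered by $m(r)$ balls of radius $2r$ centered in $S$.

We have $S\subset B(0,2^{k+1}\varepsilon)$ for some integer $1\le k\le C\log(t/\varepsilon)$. Iterating the covering $k$ times gives $N(S,2\varepsilon)\le m(\varepsilon)^k$. ∎

**Proposition 4.4.** *Let $\varepsilon_j=10^{-j}$, and let $(t_j)$ be nondecreasing with $1\le t_j\le\varepsilon_j^{-M}$ for some $M$. There is a probability measure $\nu$ on a compact set $K$ such that, for all $x\in K$ and $j\ge1$,*
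$$I(x,\varepsilon_j)\le t_j,\qquad-\log\nu\Big(B\Big(x,\frac{\varepsilon_j}{4j^2}\Big)\Big)\ge\frac{H(t_j,2\varepsilon_j)}{Cj}.$$

*Proof.* Let $U_j$ be given by Lemma 4.3 for $(t_j,\varepsilon_j)$, and put $w_j=1/(j(j+1))$. Let $K$ be the set of sums
$$x=\sum_{j\ge1}w_ju_j,\qquad u_j\in U_j,$$
and let $\nu$ be the law of $x$ when the $u_j$ are independent and uniform.

Since $\sum w_j=1$, the $j$-th partial sum is a convex combination of points of $S_{t_j}$, one of which is $0$. The remainder has norm at most $\frac29w_j\varepsilon_j$. This proves the first bound.

If two sequences first differ at an index $i\le j$, their sums are at distance at least $\frac59w_i\varepsilon_i>\varepsilon_j/(4j^2)$. So the ball in the statement has $\nu$-measure at most $1/|U_j|$. ∎

### 4.4 Proofs of Theorems A and B

**Proof of Theorem A.** Apply Proposition 4.4 with $t_j=\varepsilon_j^{-\xi}$. For $x\in K$, the monotone function $I(x,\cdot)$ has upper exponent at most $\xi$. Since $\overline\gamma\le\xi$, Theorem D(1) gives $K\subset E_\le(\xi)$.

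By Lemma 4.1(3), $\underline{\rm ord}\,\nu\ge\underline F(\xi)$ and $\overline{\rm ord}\,\nu\ge\overline F(\xi)$ on $K$. The first two formulas now follow from (O2) and Lemma 4.2.

We turn to (1.1). Let $\xi'>\xi$ and let $A_m$ be as in (4.2). For $\varepsilon\le1/m$, a $3\varepsilon$-separated subset of $A_m$ has at most $Z(\varepsilon^s,\varepsilon)\exp(\varepsilon^{s-\xi'})$ points. Thus
$$\log N(A_m,3\varepsilon)\le\varepsilon^{s-\xi'}+\log^+Z(\varepsilon^s,\varepsilon).$$
By (O1), this proves the inequality $\le$ in (1.1). No property of $\mu$ was used.

For the converse, Lemma 4.1 gives $\overline F(\xi)\le\overline\gamma(1+\xi)/(1+\overline\gamma)<\xi$. Fix $\beta$ and $s$ with
$$\overline F(\xi)<\beta<\xi,\qquad0<s<\xi-\beta.$$
For small $r$ we have $H(r^{-\xi},r/2)\le r^{-\beta}$. We claim that for small $\varepsilon$ and all $t\ge1$,
$$H(t,\varepsilon/2)\le\varepsilon^{-\beta}(1+t\varepsilon^\xi).\tag{4.3}$$
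For $t\le\varepsilon^{-\xi}$ this follows from monotonicity. For larger $t$, define $r<\varepsilon$ by $r^{1+\xi}=\varepsilon/t$. Then (4.1), with $\lambda=\varepsilon/r$, gives
$$H(t,\varepsilon/2)\le r^{-\beta}=\varepsilon^{-\beta}(t\varepsilon^\xi)^{\beta/(1+\xi)},$$
and (4.3) follows.

Consider a family of balls of radius $\varepsilon$ with $3\varepsilon$-separated centers. By Lemma 2.1(1), those of measure at least $e^{-k}$ contain points of $S_k$, and these points are $\varepsilon$-separated. So there are at most $\exp H(k,\varepsilon/2)$ such balls.

Put $q=\varepsilon^s$. For small $\varepsilon$ we have $\varepsilon^{\xi-\beta}\le q/2$, and (4.3) gives
$$Z(q,\varepsilon)\le\sum_{k\ge1}e^{H(k,\varepsilon/2)-q(k-1)}\le\frac2q\exp(1+\varepsilon^{-\beta}).$$
Hence $\tau(s)\le\beta$. Let $s\uparrow\xi-\beta$, and then $\beta\downarrow\overline F(\xi)$. The infimum in (1.1) is thus at most $\overline F(\xi)={\rm ord}_PE_\le(\xi)$. ∎

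**Proof of Theorem B.** All the upper bounds follow from Lemma 4.2.

For the lower bounds, let $j^*$ be the largest factorial not exceeding $j$. Apply Proposition 4.4 with
$$t_j=\max\{\varepsilon_j^{-\xi_1},\ \varepsilon_{j^*}^{-\xi_2}\}.$$
This sequence is nondecreasing and lies between $\varepsilon_j^{-\xi_1}$ and $\varepsilon_j^{-\xi_2}$. It equals the upper bound at $j=k!$, and the lower bound at $j=k!-1$ for large $k$. By Theorem D(1), Lemma 4.1(3) and regularity, at every point of $K$ we have
$$\underline{\rm ord}\,\mu\le\xi_1,\qquad\overline{\rm ord}\,\mu\le\xi_2,\qquad\underline{\rm ord}\,\nu\ge F(\xi_1),\qquad\overline{\rm ord}\,\nu\ge F(\xi_2).$$

Let $\gamma\le\xi'<\xi_1$. By Lemma 4.2 and admissibility, $\{\underline{\rm ord}\,\mu\le\xi'\}$ has Hausdorff order at most $F(\xi')<F(\xi_1)$. By (O2), it is $\nu$-null. The same argument with packing orders shows that $E_\le(\xi')$ is $\nu$-null for $\gamma\le\xi'<\xi_2$.

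Both local orders of $\mu$ are at least $\gamma$ everywhere. Hence $\nu(E(\xi_1,\xi_2))=1$, and (O2) gives the lower bounds. The last assertion follows by taking $\xi_1=\xi_2$. ∎

### 4.5 Product measures and proof of Theorem C

**Proposition 4.5.** *Let $\gamma>0$ and $\sigma_n=n^{-1/\gamma}$. Let $V_n:[0,\infty)\to[0,\infty]$ be convex, with $V_n(0)=0$ and $V_n(\sigma_n)=1$. Let $X_n$ be independent, with densities proportional to $e^{-V_n(|u|)}$. Then $(X_n)$ has a symmetric log-concave law on $c_0$, with $\underline\gamma=\overline\gamma=\gamma$.*

*Suppose moreover that $0<\beta<\xi$ and that, for all small $\varepsilon$,*
$$V_n(\varepsilon)\le\varepsilon^{\beta-\xi}\quad(n\le\varepsilon^{-\beta}),\qquad V_n(2\varepsilon)\ge\varepsilon^{\beta-\xi}\quad(n>\varepsilon^{-\beta}).\tag{4.4}$$
*Then $\underline F(\xi)=\overline F(\xi)=\beta$.*

*Proof.* We have $V_n\le1$ on $[0,\sigma_n]$, and $V_n$ has slope at least $1/\sigma_n$ beyond $\sigma_n$. So the normalizing constant lies between $2\sigma_n/e$ and $3\sigma_n$, and for $u>0$,
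$$\tfrac u3\,e^{-V_n(2u)}\le\mathbb P(X_n\ge u)\le Ce^{-V_n(u)}\le Ce^{-u/\sigma_n}.\tag{4.5}$$
In particular $(X_n)\in c_0$ almost surely. Its law is log-concave, being a weak limit of finite products of log-concave laws.

Every interval of length $2\varepsilon$ has probability at most $e\varepsilon/\sigma_n$ for $X_n$. Hence $\varphi(\varepsilon)\ge c\varepsilon^{-\gamma}$ for small $\varepsilon$. Also $\mathbb P(|X_n|\le\varepsilon)\ge c\min\{1,\varepsilon/\sigma_n\}$. Together with (4.5), this gives
$$\varphi(\varepsilon)\le\sum_{\sigma_n\ge\varepsilon}\Big(C+\log\frac{\sigma_n}\varepsilon\Big)+C\sum_{\sigma_n<\varepsilon}e^{-\varepsilon/\sigma_n}\le C\varepsilon^{-\gamma}.$$

By independence, $\Lambda^*(x)=\sum_n\Lambda_n^*(x_n)$, where $\Lambda_n^*\ge0$ is the Cramér transform of $X_n$. Lemma 2.1(2), Chernoff's inequality and (4.5) give
$$\tfrac12V_n(|u|)-C\le\Lambda_n^*(u)\le V_n(2|u|)+\log(3/|u|).$$

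Put $t=\varepsilon^{-\xi}$ and $m=\varepsilon^{-\beta}$, with $\varepsilon$ small. Consider the vectors with coordinates $\pm\varepsilon/2$ for $n\le m$ and $0$ afterwards. By (4.4) they satisfy $\Lambda^*\le t+m\log(6/\varepsilon)\le2t$. Thus
$$H(2t,\varepsilon/3)\ge\lfloor m\rfloor\log2.$$

Conversely, let $x\in S_t$. Each index $n>m$ with $|x_n|>2\varepsilon$ contributes at least $t/(3m)$ to $\Lambda^*(x)$. So at most $4m$ coordinates in all exceed $2\varepsilon$ in absolute value. Since $|x_n|\le Ct\sigma_n$, their indices and absolute values are at most $\varepsilon^{-C}$. Rounding these coordinates to $\varepsilon\mathbb Z$, and replacing the others by $0$, shows that
$$H(t,2\varepsilon)\le Cm\log(1/\varepsilon).$$
Lemma 4.1(3) concludes the proof. ∎

**Proof of Theorem C.** *Necessity.* By Theorem D(2), $\mu(E_\le(\overline\gamma))=1$. Applying (O2) to $\mu$ itself, and then Lemmas 4.2 and 4.1(1), we get
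$$\underline\gamma\le\underline F(\overline\gamma)\le\overline F(\overline\gamma)=\overline\gamma.\tag{4.6}$$
Theorem A and Lemma 4.1(2) now give (1.2).

*Sufficiency.* Let $F$ satisfy (1.2). Then $F(\xi)<\xi$ for $\xi>\gamma$. The two functions
$$u_n(\xi)=n^{-1/F(\xi)},\qquad v_n(\xi)=n^{(1+\xi)/F(\xi)-1}$$
are nondecreasing in $\xi\ge\gamma$, with $u_n(\gamma)=\sigma_n$ and $v_n(\gamma)=1/\sigma_n$. Define
$$W_n(u)=\inf\{v_n(\xi):\xi\ge\gamma,\ u_n(\xi)\ge u\},\qquad V_n(u)=\int_0^uW_n,$$
with $\inf\emptyset=\infty$. The function $W_n$ is nondecreasing and equals $1/\sigma_n$ on $[0,\sigma_n]$. So $V_n$ is convex and $V_n(\sigma_n)=1$. Moreover, for each $\xi\ge\gamma$,
$$W_n\le v_n(\xi)\ \text{ on }[0,u_n(\xi)],\qquad W_n\ge v_n(\xi)\ \text{ on }(u_n(\xi),\infty).$$

Fix $\xi>\gamma$ and put $\beta=F(\xi)$.

- If $n\le\varepsilon^{-\beta}$, then $u_n(\xi)\ge\varepsilon$ and $v_n(\xi)\le\varepsilon^{\beta-\xi-1}$. Hence $V_n(\varepsilon)\le\varepsilon^{\beta-\xi}$.
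- If $n>\varepsilon^{-\beta}$, then $u_n(\xi)<\varepsilon$ and $v_n(\xi)\ge\varepsilon^{\beta-\xi-1}$. Hence $V_n(2\varepsilon)\ge\varepsilon^{\beta-\xi}$.

This is (4.4). The measure of Proposition 4.5 therefore has $\underline F=\overline F=F$ on $(\gamma,\infty)$, and also at $\gamma$ by continuity. It is regular, and Theorem A identifies its spectrum with $F$. ∎

**Example 4.6.** For $p\ge1$, the potentials $V_n(u)=(u/\sigma_n)^p$ satisfy (4.4) for $\xi>\gamma$, with
$$\beta=F(\xi)=\gamma\,\frac{p+\xi}{p+\gamma}.$$
The Laplace case $p=1$ has the largest possible spectrum.

For a centered Gaussian measure on any $\mathbb X$, we have $S_t=\sqrt t\,S_1$. So $\underline F$ and $\overline F$ are multiples of $2+\xi$. If $\underline\gamma=\overline\gamma\in(0,\infty)$, then (4.6) forces the formula above with $p=2$. For fractional Brownian motion of index $\mathsf h$, in the uniform norm or an $L^r$ norm, $\gamma=1/\mathsf h$ (see [LS]). One obtains the spectrum $(2+\xi)/(1+2\mathsf h)$ predicted in [FH, §5.2]. In the Gaussian case, Section 3 can be replaced by the classical results [KLL] and [DL].

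## 5. Questions and open problems

### 5.1 Beyond symmetry

Theorem A is false for general centered log-concave measures, as the following example shows.

For $j\ge1$ put $n=2^j$. Let $R_j$ be a Gamma variable with shape $n+1$ and mean $1$, and let $U_j$ be uniform on $[-1,1]^n$, all independent. The vector $(R_j,R_jU_j)$ has density proportional to $e^{-(n+1)r}1_{\{\|y\|_\infty\le r\}}$, which is log-concave. The blocks
$$(x_j,y_j)=(R_j-1,\ R_jU_j/n)$$
define a centered log-concave measure $\mu$ on $c_0$.

Its covariance is diagonal. Block $j$ has one variance comparable to $2^{-j}$, and $2^j$ variances comparable to $4^{-j}$. The small ball computation in Proposition 4.5, applied to the corresponding Gaussian sequence, and Theorem D(3) give $\underline\gamma=\overline\gamma=1$.

Fix $\xi>1$. A point $z$ in the support of $\mu$ satisfies $\|y_j\|_\infty\le(1+\|z\|)2^{-j}$. If $z$ lies in a set $A_m$ of (4.2), then (L2) gives $|x_j|\le2\varepsilon$ for $j\ge C\log(1/\varepsilon)$ and small $\varepsilon$. So each bounded part $A$ of $A_m$ has $\log N(A,2\varepsilon)\le C_A\varepsilon^{-1}\log(1/\varepsilon)$. By (O1),
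$${\rm ord}_PE_\le(\xi)\le1.$$

On the other hand, let $r\ge1$. For each $\omega\in\{\pm1\}^n$, consider the closed convex set
$$\{r\le1+x_j\le r+1,\quad\omega_i\,y_{j,i}\ge r/(2n)\text{ for all }i\}.$$
Each has measure at least $e^{-Cnr}$, and their mutual distances are at least $r/n$. By Lemma 2.1(1), $H(Cnr,r/(3n))\ge n\log2$. Taking $r=n^{(\xi-1)/(\xi+1)}$ and using Lemma 4.1(3) gives
$$\underline F(\xi)\ge(1+\xi)/2>1.$$

**Question 5.1.** Is there a local partition function for which (1.1) holds without symmetry?

### 5.2 Flat parts of the spectrum

Admissibility cannot be omitted from Theorem B. For the uniform measure on the cube $\prod_n[-\sigma_n,\sigma_n]\subset c_0$, every point $x$ of the cube satisfies $\mu(B(x,\varepsilon))\ge\prod_n\min\{1,\varepsilon/(2\sigma_n)\}$. The local order is therefore $\gamma$ on the cube and infinite elsewhere. Thus $F\equiv\gamma$, while $E(\xi,\xi)$ is empty for all finite $\xi>\gamma$.

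**Question 5.2.** Which orders can $E(\xi,\xi)$ have when $\xi$ is not admissible?

### 5.3 Other scalings

Our results concern the scale of order, where powers of $\log(1/\varepsilon)$ are invisible. They do not resolve measures whose small ball function is itself a power of $\log(1/\varepsilon)$.

**Question 5.3.** Does Theorem A have an analogue for the gauges $\exp(-\log^\alpha(1/r))$, and for the other scalings of [He]?

## References

[ADH] S. Agapiou, M. Dashti, T. Helin, *Rates of contraction of posterior distributions based on p-exponential priors*, Bernoulli 27 (2021).

[BC] S. Brazitikos, G. Chasapis, *Sharp estimates for the Cramér transform of log-concave measures and geometric applications*, preprint (2024).

[BK] P. Bizeul, B. Klartag, *Distances between non-symmetric convex bodies: optimal bounds up to polylog factors*, preprint (2025).

[BKL] P. Bizeul, B. Klartag, J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.

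[BMM] W. Bednorz, R. Martynek, R. Meller, *Sudakov minoration for unconditional log-concave vectors*, arXiv:2609.31782.

[Bo] C. Borell, *Convex measures on locally convex spaces*, Ark. Mat. 12 (1974).

[DL] S. Dereich, M. Lifshits, *Probabilities of randomly centered small balls and quantization in Banach spaces*, Ann. Probab. 33 (2005).

[EL] R. Eldan, J. Lehec, *Bounding the norm of a log-concave vector via thin-shell estimates*, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116 (2014).

[FH] A. Fan, M. Helfter, *Infinite dimensional multifractal analysis of the Wiener measure*, arXiv preprint (December 2025).

[He] M. Helfter, *Scales*, Math. Z. (2025).

[Kl] B. Klartag, *Logarithmic bounds for isoperimetry and slices of convex sets*, Ars Inven. Anal. (2023).

[KLe] B. Klartag, J. Lehec, *Affirmative resolution of Bourgain's slicing problem using Guan's bound*, Geom. Funct. Anal. 35 (2025).

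[KL] J. Kuelbs, W. V. Li, *Metric entropy and the small ball problem for Gaussian measures*, J. Funct. Anal. 116 (1993).

[KLL] J. Kuelbs, W. V. Li, W. Linde, *The Gaussian measure of shifted balls*, Probab. Theory Related Fields 98 (1994).

[La] R. Latała, *Sudakov-type minoration for log-concave vectors*, Studia Math. 223 (2014).

[LL] W. V. Li, W. Linde, *Approximation, metric entropy and small ball estimates for Gaussian measures*, Ann. Probab. 27 (1999).

[LS] W. V. Li, Q.-M. Shao, *Gaussian processes: inequalities, small ball probabilities and applications*, Handbook of Statistics 19 (2001).

[LW] R. Latała, J. O. Wojtaszczyk, *On the infimum convolution inequality*, Studia Math. 189 (2008).

[MMP] S. Mendelson, E. Milman, G. Paouris, *Generalized dual Sudakov minoration via dimension reduction: a program*, Studia Math. 244 (2019).

[MRV] H. Matt, E. Riegler, F. Voigtlaender, *Maximally spread out measures and implications for phase transitions in approximation theory*, arXiv:2608.30549.

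[Pi] G. Pisier, *The Volume of Convex Bodies and Banach Space Geometry*, Cambridge University Press (1989).

[VZ] A. van der Vaart, H. van Zanten, *Reproducing kernel Hilbert spaces of Gaussian priors*, IMS Collections 3 (2008).

[YB] Y. Yang, A. Barron, *Information-theoretic determination of minimax rates of convergence*, Ann. Statist. 27 (1999).
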